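\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vol}{\operatorname{vol}}

\title{Counting neighbors in the\\ Lebesgue covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that in every locally finite cover of $\R^n$ by uniformly
bounded closed sets some set meets at least $2^{n/2}-1$ others. The
base $\sqrt2$ cannot be improved, even for lattice tilings by a single
compact tile, although the permutohedron has $2^{n+1}-2$ neighbors.
More generally, for $k$-fold intersections the exact base is $\sqrt k$.
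The lower bound has a finite version for cubes and $n$-colorable simple
polytopes. It comes from applying a Hex theorem to many systems of
equations at once, the systems being tied together by {\em nested
partitions} of the Gaussian measure.
\end{abstract}

\section{Introduction}

In a brick wall at most three bricks meet at a point, and each brick
touches six others. The first of these numbers has been understood in
all dimensions for over a century.

\begin{theorem}\label{thm:Lebesgue}{\em (Lebesgue)}
In every locally finite cover of $\R^n$ by closed sets of uniformly
bounded diameter, some $n+1$ of the sets have a common point.
\end{theorem}

This paper is about the second number. We call a cover as in
Theorem~\ref{thm:Lebesgue} a {\em bounded cover}, and we call two of
its members {\em neighbors} if they intersect. How many neighbors must
some member of a bounded cover have?

\medskip
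The question is already interesting for the integer translates of one
compact set $T$ with $T+\Z^n=\R^n$. Their pattern of neighbors is
recorded by the finite set $(T-T)\cap\Z^n$. Nathanson \cite{Nat} asked
which sets arise in this way (see \cite{BorJin} for the plane), and our
question asks how small they can be. If $T$ is convex and centrally
symmetric, then $T-T$ meets every class of $\Z^n/2\Z^n$. So $T$ has at
least $2^{n+1}-2$ neighbors, and a linear image of the permutohedron
has exactly that many.

\medskip
Without convexity the lower bounds known to us are polynomial.
Theorem~\ref{thm:Lebesgue} gives $n$. For lattice translates one gets
$n(n+1)$, by taking the differences of $n+1$ affinely independent
lattice points whose translates meet. Exponential bounds are known for
related global quantities. Kinneberg \cite{Kin} bounds the total number
of sets in a cover of the cube, and Avvakumov and Karasev \cite{AvKar}
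obtain $2^n$ faces of dimension $n$ in a triangulation from a non-zero
product of $n$ cohomology classes of degree one. Neither count forces a
single set to have many neighbors.

\medskip
We determine the exponential rate, for intersections of any fixed
order. For a family $\X$ let $d_k(\X)$ be the supremum, over $X\in\X$,
of the number of $k$-element subfamilies which contain $X$ and have a
common point. Thus $d_2(\X)$ is the largest number of neighbors, and
Theorem~\ref{thm:Lebesgue} says that $d_{n+1}(\X)>0$.

\begin{theorem}\label{thm:main}{\em (Neighbor theorem)}
Every bounded cover $\X$ of $\R^n$ satisfies
\[
d_2(\X)\ge 2^{n/2}-1,\qquad\quad
d_k(\X)\ge k^{\,n/2-k+1}\quad(2\le k\le n+1).
\]
\end{theorem}

\begin{theorem}\label{thm:tile}
For every large $n$ there are a lattice $\Lambda\subset\R^n$ and a
compact polyhedron $T$, not necessarily connected, such that
$\X=\{T+\lambda\}_{\lambda\in\Lambda}$ is a tiling of $\R^n$ and, for
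each fixed $k\ge2$,
\[
d_k(\X)\le k^{n/2}\exp\bigl(O_k(\sqrt{n\log n}\,)\bigr).
\]
\end{theorem}

In particular the least possible value of $d_2$ is $2^{n/2+o(n)}$,
whether we allow all bounded covers or only lattice tilings.
Theorem~\ref{thm:main} is the limiting case of a statement about finite
covers of polytopes (Theorem~\ref{thm:polytope}).

\section{Overview and preliminaries}

Attach a vector of $\R^n$ to each member of a cover of the cube. If the
vectors point outwards along the boundary, the Hex theorem yields $n+1$
members with a common point whose vectors have the origin in their
convex hull. One application finds one intersection. We apply it to
many assignments, indexed by the points $h$ of a fine grid, and we need
to know that the intersections found are really different.

\medskip
To this end each member $X$ receives a partition of a large cube into
boxes indexed by $h$, and its $h$-th vector is essentially the
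barycenter of its $h$-th box. A fixed point argument makes the Gaussian
measure of this box proportional to the weight of $X$ in the $h$-th
solution. Minkowski sums of corresponding boxes do not overlap. It
follows that $k$ members used in the same solution determine $h$ more
precisely than one member does, by a factor $k^{n/2}$, and this is
possible only if there are many such $k$-tuples.

\medskip
The partitions are a discrete form of Knothe's triangular map
\cite{Knothe}. The way we use them adapts the transport proof of the
entropy power inequality given by Rioul \cite{Rioul}.

\subsection{Nerves and balanced points}\label{sec:nerve}

A simple $n$-polytope $P$ is {\em $n$-colored} if its facets carry
colors from $[n]=\{1,\dots,n\}$ and distinct facets of the same color
are disjoint. Fix a vertex of $P$. Let $F_i^+$ be the facet of color
$i$ through this vertex, and let $F_i^-$ be the union of the other
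facets of color $i$. For the cube $F_i^+$ and $F_i^-$ are opposite
facets, and this case suffices for Theorem~\ref{thm:main}.

For the cube the next result is the $n$-dimensional Hex theorem
\cite{Gale}. The general case was proved by Barali\'c and
\v{Z}ivaljevi\'c, from the cup-length of a quasitoric manifold over $P$.

\begin{theorem}\label{thm:Hex}{\em \cite[Colorful Hex theorem]{BarZiv}}
If $P$ is covered by closed sets $Y_1,\dots,Y_n$, then for some $i$ a
connected component of $Y_i$ meets both $F_i^+$ and $F_i^-$.
\end{theorem}

Let $\X=\{X_v\}_{v\in V}$ be a finite cover of $P$ by non-empty closed
subsets. Its {\em nerve} is the simplicial complex of all
$\sigma\subset V$ with $\bigcap_{v\in\sigma}X_v\ne\emptyset$. Put
$V_i^\pm=\{v\mid X_v\cap F_i^\pm\ne\emptyset\}$.

\begin{definition}
The cover $\X$ is {\em $\ell$-fine} if, for each $i$, every path from
$V_i^-$ to $V_i^+$ in the graph of the nerve has at least $\ell$ edges.
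\end{definition}

Let $K$ be the subcomplex of the nerve formed by its $n$-simplices and
their faces. We regard a point $t\in|K|$ as a probability vector
$(t_v)_{v\in V}$ supported on a simplex of $K$.

\begin{lemma}\label{lem:balanced}
Suppose that $\X$ is $1$-fine. Let $g_v\in\R^n$, $v\in V$, satisfy
$g_{v,i}\ge0$ for $v\in V_i^+$ and $g_{v,i}\le0$ for $v\in V_i^-$.
Then $\sum_v t_vg_v=0$ for some $t\in|K|$.
\end{lemma}

\textit{Proof.} For small $\varepsilon$ the open
$\varepsilon$-neighborhoods of the $X_v$ in $P$ have the same nerve as
$\X$ and meet the same sets $F_i^\pm$. Take a partition of unity
$(\theta_v)$ subordinate to them and put $f=\sum_v\theta_vg_v$. Then
$f_i\ge0$ on $F_i^+$ and $f_i\le0$ on $F_i^-$. The closed sets
$Y_i=\{x\mid |f_i(x)|=\|f(x)\|_\infty\}$ cover $P$. If $f$ had no zero,
then $f_i$ would have a constant non-zero sign on each component of
$Y_i$, contrary to Theorem~\ref{thm:Hex}. So the origin lies in the
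convex hull of $\{g_v\}_{v\in\sigma}$ for a simplex $\sigma$ of the
nerve. By Carath\'eodory's theorem we may take $|\sigma|\le n+1$.

If any $n$ or fewer of the $g_v$ are linearly independent, then
$|\sigma|=n+1$, so $\sigma\in K$. Since $V_i^+\cap V_i^-=\emptyset$,
such systems are dense among the systems with the prescribed signs. The
general case follows by compactness of $|K|$. \hfill$\square$

\subsection{Nested partitions of the Gaussian measure}\label{sec:nested}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $\varphi$
be its density, and let $\gamma_1$ be the standard Gaussian measure on
$\R$. Fix $B>0$ and an integer $m\ge1$, and put
$\kappa=\kappa(B)=\gamma_1([-B,B])$.

\begin{definition}
A {\em nested partition} is a family of boxes
\[
C(h)=J(h_1)\times J(h_1,h_2)\times\dots\times J(h_1,\dots,h_n),
\qquad h\in[m]^n,
\]
such that, for all $i$ and $h_1,\dots,h_{i-1}$, the closed intervals
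$J(h_1,\dots,h_{i-1},j)$, $j=1,\dots,m$, divide $[-B,B]$ from left to
right. Intervals of length zero are allowed.
\end{definition}

A nested partition is determined by the probability vectors
\[
q(j\mid h_1,\dots,h_{i-1})=\gamma_1\bigl(J(h_1,\dots,h_{i-1},j)\bigr)/\kappa,
\qquad j\in[m],
\]
and these can be chosen freely. So nested partitions form a product of
simplices $\mathcal Q$. For $q\in\mathcal Q$ we use the following
notation.
\begin{itemize}
\item $q(h)=\prod_i q(h_i\mid h_1,\dots,h_{i-1})=\gamma(C(h))/\kappa^n$.
This is a probability distribution on $[m]^n$.
\item $b(h)\in C(h)$ is the point whose $i$-th coordinate is the
$\gamma_1$-barycenter of $J(h_1,\dots,h_i)$, the barycenter of a
one-point interval being that point. It depends continuously on $q$.
\item $w(h)$ is the sum of the $n$ side lengths of $C(h)$.
\end{itemize}
The Gaussian measure conditioned on $[-B,B]$ has mean zero and first
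absolute moment at most $\sqrt{2/\pi}<1$. Therefore
\begin{equation}\label{eq:mean}
\sum_h q(h)\,b(h)=0,\qquad \sum_h q(h)\,|b_i(h)|\le1\quad(i\in[n]).
\end{equation}
Summing the $i$-th side length first over $h_i$, we also get
\begin{equation}\label{eq:width}
\sum_h w(h)=2Bn\,m^{n-1}.
\end{equation}

The next proposition is the origin of the factor $k^{n/2}$.

\begin{proposition}\label{prop:sums}
Let $q_1,\dots,q_k$ be nested partitions, not necessarily distinct,
with associated data $C_j$, $b_j$, $w_j$. Put
\[
Z(h)=\prod_{j=1}^k q_j(h)^{1/k}\cdot
\exp\Bigl(-\frac1{2k}\sum_{j\ne l}\langle b_j(h),b_l(h)\rangle
-B\sum_{j=1}^k w_j(h)\Bigr),
\]
where the first sum is over ordered pairs. Then
$\sum_h Z(h)\le\kappa^{-n}k^{-n/2}$.
\end{proposition}

\textit{Proof.} Consider the boxes
$S(h)=(C_1(h)+\dots+C_k(h))/\sqrt k$. Suppose that $h$ and $h'$ first
differ in position $i$, with $h_i<h_i'$. For each $j$ the $i$-th side of
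$C_j(h)$ lies weakly to the left of the $i$-th side of $C_j(h')$, so the
same is true for $S(h)$ and $S(h')$. Hence the boxes $S(h)$ have
disjoint interiors, and $\sum_h\gamma(S(h))\le1$. It remains to show
that
\begin{equation}\label{eq:onebox}
\gamma(S(h))\ge\kappa^nk^{n/2}Z(h).
\end{equation}

Fix $h$ and drop it from the notation. We may assume that all $C_j$
have positive volume, since otherwise $Z=0$. The inequality between the
arithmetic and geometric means, applied in each coordinate, gives
\[
\vol S\ge k^{n/2}\prod_j(\vol C_j)^{1/k}.
\]
Write a point of $S$ as $y=(y_1+\dots+y_k)/\sqrt k$ with $y_j\in C_j$.
Expanding $|y|^2$ we obtain
\[
\varphi(y)=\prod_j\varphi(y_j)^{1/k}\cdot
\exp\Bigl(-\frac1{2k}\sum_{j\ne l}\langle y_j,y_l\rangle\Bigr).
\]
Since $C_j\subset[-B,B]^n$, the function $\log\varphi$ varies by at most
$Bw_j$ on $C_j$. So $\varphi(y_j)\ge e^{-Bw_j}\gamma(C_j)/\vol C_j$. For
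the same reason
$\langle y_j,y_l\rangle\le\langle b_j,b_l\rangle+B(w_j+w_l)$. These two
estimates cost $\frac1kB\sum_jw_j$ and $\frac{k-1}kB\sum_jw_j$ in the
exponent. Thus $\varphi\ge\kappa^nZ\prod_j(\vol C_j)^{-1/k}$ everywhere
on $S$, and (\ref{eq:onebox}) follows. \hfill$\square$

\subsection{Entropy}

We write $H$ for the Shannon entropy, with natural logarithms. Let
$\xi,\eta,\zeta$ be random variables with finitely many values. The
chain rule gives
\begin{equation}\label{eq:chain}
H(\xi\mid\eta)-H(\xi\mid\eta,\zeta)\le H(\zeta\mid\eta).
\end{equation}
Suppose that $Z(x,y)\ge0$, that $Z(\xi,\eta)>0$ almost surely, and that
$\sum_xZ(x,y)\le c$ for all $y$. Then Jensen's inequality gives
\begin{equation}\label{eq:Gibbs}
H(\xi\mid\eta)+\E\log Z(\xi,\eta)\le\log c.
\end{equation}

\section{Neighbor theorem for colored polytopes}

Throughout this section $P$ is an $n$-colored simple polytope and
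$\X=\{X_v\}_{v\in V}$ is an $\ell$-fine finite closed cover of $P$,
where $\ell\ge2$. Define $s_v\in\{-1,0,1\}^n$ by $s_{v,i}=\pm1$ for
$v\in V_i^\pm$ and $s_{v,i}=0$ otherwise.

Suppose that each $v\in V$ is given a nested partition $q_v$, with
barycenters $b_v(h)$ and sums of side lengths $w_v(h)$. Put
\[
g_v(h)=b_v(h)+Bs_v .
\]
We say that $t\in|K|$ is {\em balanced at $h$} if $\sum_vt_vg_v(h)=0$.
The vectors $g_v(h)$ have the signs required in
Lemma~\ref{lem:balanced}, so balanced points exist for every $h$.

\begin{proposition}\label{prop:fixed}
There are nested partitions $(q_v)_{v\in V}$ and probability vectors
$p(h)=(p_v(h))_{v\in V}$, $h\in[m]^n$, with the following properties.
\begin{enumerate}
\item[{\em (1)}] Each $p(h)$ is a convex combination of points balanced
at $h$.
\item[{\em (2)}] $p_v(h)=M_v\,q_v(h)$ for all $v$ and $h$, where
$M_v=\sum_hp_v(h)$.
\end{enumerate}
\end{proposition}

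\textit{Proof.} For $q\in\mathcal Q^V$ let $\Phi(q)$ be the set of all
$p$ which satisfy (1). It is non-empty and convex. The graph of $\Phi$
is closed, because $|K|$ is compact, $g_v(h)$ is continuous in $q$, and
convex combinations of $|V|$ points suffice.

Given $p$, let $p_v(h_1,\dots,h_i)$ be the sum of $p_v(h)$ over
$h_{i+1},\dots,h_n$. For $i=0$ this is $M_v$. Let $\Psi(p)$ be the set
of all $q\in\mathcal Q^V$ such that
\[
p_v(h_1,\dots,h_i)=q_v(h_i\mid h_1,\dots,h_{i-1})\;p_v(h_1,\dots,h_{i-1})
\]
for all $v$, $h$ and $i$. These equations determine the vector
$q_v(\,\cdot\mid h_1,\dots,h_{i-1})$ when the last factor is positive,
and leave it free otherwise. So $\Psi(p)$ is non-empty and convex, and
$\Psi$ has a closed graph. Applying the equations for $i=n,\dots,1$
gives (2). By Kakutani's fixed point theorem \cite{Kak} there is a pair
$(p,q)\in\Phi(q)\times\Psi(p)$. \hfill$\square$

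\medskip
Fix such a pair, and fix a finite convex combination as in (1) for each
$h$. Consider the following random experiment. Choose $h\in[m]^n$
uniformly. Choose a point $t$ balanced at $h$, with the probabilities
given by the convex combination. Finally choose $v_1,\dots,v_k\in V$
independently, each with distribution $t$.

The vertices $v_1,\dots,v_k$ always lie in one simplex of $K$. The pair
$(h,v_j)$ has distribution $p_v(h)/m^n$. So property (2) says that
\begin{equation}\label{eq:posterior}
\text{given $v_j=v$, the index $h$ has distribution $q_v$.}
\end{equation}

The shifts $Bs_v$ were needed to obtain balanced points. The following
lemma shows that they have little effect when $\ell$ is large.

\begin{lemma}\label{lem:boundary}
$\displaystyle \E\,\Bigl|\sum_vt_vb_v(h)\Bigr|^2\le\frac{nB}{\ell-1}$.
\end{lemma}

\textit{Proof.} Fix $i$, write $u=v_1$, and put $\pi_i=\E|s_{u,i}|$.
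Using the distance in the graph of the nerve, define
\[
x_v=\min\{\ell,\operatorname{dist}(v,V_i^-)\}-\ell/2 .
\]
Then $x_v=\pm\ell/2$ on $V_i^\pm$, and on each simplex the values of $x$
lie in an interval of length $1$.

We evaluate $\E[g_{u,i}(h)\,x_u]$ in two ways. By (\ref{eq:posterior})
and (\ref{eq:mean}) we have $\E[b_{u,i}(h)\,x_u]=0$, so the expectation
equals $B\ell\pi_i/2$. On the other hand $t$ is balanced. For given $h$
and $t$ the sum $\sum_vt_vg_{v,i}(h)x_v$ therefore does not change when
a constant is subtracted from $x$, and we can arrange that
$|x_v|\le1/2$ on the support of $t$. Using (\ref{eq:posterior}) and
(\ref{eq:mean}) again,
\[
\frac{B\ell\pi_i}2\le\frac12\,\E|g_{u,i}(h)|\le\frac{1+B\pi_i}2 .
\]
Hence $B\pi_i\le1/(\ell-1)$. Since
$\sum_vt_vb_v(h)=-B\sum_vt_vs_v$, convexity of the square bounds the
expectation in the lemma by $B^2\sum_i\pi_i\le nB/(\ell-1)$.
\hfill$\square$

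\begin{theorem}\label{thm:polytope}
Let $\X$ be an $\ell$-fine finite closed cover of an $n$-colored simple
polytope, where $\ell\ge2$. For $B>0$ put
\[
\beta_k=\sqrt k\;\kappa(B)\,\exp\Bigl(-\frac{(k-1)B}{2(\ell-1)}\Bigr).
\]
Then $d_2(\X)+1\ge\beta_2^{\,n}$, and $k^{k-1}d_k(\X)\ge\beta_k^{\,n}$
for $2\le k\le n+1$.
\end{theorem}

\textit{Proof.} Let $D_k$ be the maximum, over $v\in V$, of the number
of sequences $(u_2,\dots,u_k)$, repetitions allowed, such that
$\{v,u_2,\dots,u_k\}\in K$. Clearly $D_2\le d_2(\X)+1$. Every simplex of
$K$ lies in an $n$-simplex. So for $k\le n+1$ each such sequence takes
its values in a $k$-element simplex containing $v$, which gives
$D_k\le k^{k-1}d_k(\X)$. It suffices to show that
$D_k\ge\beta_k^{\,n}$.

Let $Z$ be the function of Proposition~\ref{prop:sums} for the
partitions $q_{v_1},\dots,q_{v_k}$, evaluated at the random index $h$.
It is positive almost surely by (\ref{eq:posterior}). From
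(\ref{eq:Gibbs}) we get
\begin{equation}\label{eq:key}
H(h\mid v_1,\dots,v_k)+\E\log Z\le-n\log\kappa-\frac n2\log k .
\end{equation}
The expectation of $\log Z$ has three parts. First, by
(\ref{eq:posterior}),
\[
\E\log q_{v_j}(h)=-H(h\mid v_j)=-H(h\mid v_1).
\]
Second, for $j\ne l$ the vertices $v_j$ and $v_l$ are independent given
$(h,t)$, so Lemma~\ref{lem:boundary} gives
\[
\E\langle b_{v_j}(h),b_{v_l}(h)\rangle
=\E\,\Bigl|\sum_vt_vb_v(h)\Bigr|^2\le\frac{nB}{\ell-1}.
\]
Third, $h$ is uniform, so by (\ref{eq:width})
\[
\E\,w_{v_j}(h)\le\sum_{v\in V}\E\,w_v(h)=\frac{2Bn|V|}m .
\]
Substituting these into (\ref{eq:key}) we obtain
\[
H(h\mid v_1)-H(h\mid v_1,\dots,v_k)\ge n\log\beta_k-\frac{2kB^2n|V|}m .
\]
By (\ref{eq:chain}) the left hand side is at most
$H(v_2,\dots,v_k\mid v_1)\le\log D_k$. Neither $D_k$ nor $\beta_k$
depends on $m$, and we let $m\to\infty$. \hfill$\square$

\begin{remark}{\em
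The fineness needed for an exponential bound does not grow with the
dimension. For $\ell=5$ and $B=2$ we already have $\beta_2>1.05$.}
\end{remark}

\section{Bounded covers of Euclidean space}

\textit{Proof of Theorem~\ref{thm:main}.} Suppose that all members of
$\X$ have diameter at most $1$, and let $\ell\ge2$ be an integer. By
local finiteness their non-empty traces on the cube $[0,\ell+1]^n$ form
a finite closed cover $\X'$, indexed by a subfamily of $\X$. We have
$d_k(\X')\le d_k(\X)$.

A chain of sets joining two opposite facets has at least $\ell+1$
members, so $\X'$ is $\ell$-fine and Theorem~\ref{thm:polytope} applies.
Now let $\ell\to\infty$ and then $B\to\infty$, so that
$\beta_k\to\sqrt k$. \hfill$\square$

\section{Lattice tiles with few neighbors}

Two typical points of a high-dimensional ball of radius $r$ are at
distance about $\sqrt2\,r$. In a covering by such balls, however, two
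balls meet whenever their centers are within $2r$. We show that the
atypical contacts can be dispensed with.

\subsection{Smooth coverings and flag complexes}

Write $B(x,r)$ for the closed Euclidean ball, $\omega_n$ for the volume
of the unit ball in $\R^n$, and $V(r)=\omega_nr^n$. We need the
following special case of a theorem of Ordentlich, Regev and Weiss on
smooth lattice coverings.

\begin{theorem}\label{thm:smooth}{\em \cite{ORW}}
Let $r=r(n)$ satisfy $V(r)\ge n^4$. Let $\Lambda\subset\R^n$ be a random
lattice of covolume one, chosen according to the Haar--Siegel measure.
Then, with probability tending to $1$ as $n\to\infty$,
\begin{equation}\label{eq:smooth}
\tfrac12V(r)\le|\Lambda\cap B(x,r)|\le\tfrac32V(r)
\qquad\text{for all }x\in\R^n .
\end{equation}
\end{theorem}

We also need a known connectivity criterion for flag complexes
\cite{Mesh,Kahle}. We recall its short proof.

\begin{lemma}\label{lem:flag}
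Let $j\ge-1$, and let $Y$ be a non-empty finite flag complex in which
any set of at most $2j+2$ vertices lies in the closed star of a vertex.
Then $Y$ is $j$-connected.
\end{lemma}

\textit{Proof.} We use induction on $j$, the case $j=-1$ being trivial.
Cover $Y$ by the closed stars of its vertices, which are contractible.
For $2\le a\le j+2$ an intersection of $a$ stars is a non-empty full
subcomplex, and any $2j+2-a$ of its vertices lie in the star of one of
its vertices. Since $2j+2-a\ge2(j-a+1)+2$, it is $(j-a+1)$-connected by
induction. Any $2j+2$ stars intersect, so the nerve of this cover is
$j$-connected. The nerve theorem \cite[Theorem~10.6]{Bjo} states that,
when all non-empty $a$-fold intersections are $(j-a+1)$-connected, the
complex is $j$-connected if and only if the nerve is. \hfill$\square$

\subsection{Construction of the tile}

\textit{Proof of Theorem~\ref{thm:tile}.} Define $r_0<r$ by
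$V(r_0)=n^4$ and $V(r)=n^6$, and put
\[
\delta=\sqrt{1-r_0^2/r^2},\qquad R=(1+\tfrac1n)\,r,\qquad
a=R\sqrt{1+\delta},\qquad \rho=(1+\tfrac1n)\,a .
\]
Since $r_0^2/r^2=n^{-4/n}$, we have $\delta\le2\sqrt{(\log n)/n}$.
Therefore
\begin{equation}\label{eq:rho}
V(\rho)\le n^6e^{2+n\delta/2}=\exp\bigl(O(\sqrt{n\log n}\,)\bigr).
\end{equation}
For large $n$, Theorem~\ref{thm:smooth} provides a lattice $\Lambda$
which satisfies (\ref{eq:smooth}) for each of the radii $r_0$, $r$ and
$\rho$. Let $Y$ be the flag complex on $\Lambda$ whose simplices are the
sets of diameter at most $\sqrt2\,a$. We first construct a tiling whose
nerve lies in $Y$, and then count the simplices of $Y$.

\medskip
Fix a $\Lambda$-invariant triangulation of $\R^n$ whose simplices have
diameter at most $r/n$. For a simplex $\sigma$ let $Y(\sigma)$ be the
full subcomplex of $Y$ on the lattice points at distance at most $r$
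from $\sigma$. We claim that $Y(\sigma)$ is $(n-1)$-connected.

Choose $x\in\sigma$. The vertex set of $Y(\sigma)$ contains
$\Lambda\cap B(x,r)$ and is contained in $B(x,R)$. Let $x+y$ be one of
these vertices, and let $x+z\in B(x,r)$ be at distance more than
$\sqrt2\,a$ from it. Then
\[
2R^2(1+\delta)<|y-z|^2\le2R^2-2\langle y,z\rangle .
\]
So $y\ne0$, and the unit vector $e=-y/|y|$ satisfies
$\langle z,e\rangle>\delta r$. It follows that
$|z-\delta re|^2\le(1-\delta^2)r^2=r_0^2$. Thus the points of
$\Lambda\cap B(x,r)$ outside the star of a given vertex lie in one ball
of radius $r_0$, and there are at most $\frac32n^4$ of them. Since
$2n\cdot\frac32n^4<\frac12n^6$ for $n>6$, any $2n$ vertices of
$Y(\sigma)$ lie in the star of a point of $\Lambda\cap B(x,r)$. The claim
follows from Lemma~\ref{lem:flag}.

\medskip
The complexes $Y(\sigma)$ increase with $\sigma$, and
$Y(\sigma+\lambda)=Y(\sigma)+\lambda$. By the claim we can build a
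continuous $\Lambda$-equivariant map $f:\R^n\to|Y|$ with
$f(\sigma)\subset|Y(\sigma)|$. We do this skeleton by skeleton,
extending over one simplex in each orbit.

As $\R^n/\Lambda$ is compact, there is an iterated barycentric
subdivision $\mathcal T$ of the triangulation such that $f$ maps the
open star of each vertex $u$ into the open star of a vertex $\psi(u)$ of
$Y$. We choose $\psi$ on representatives of the orbits and extend it
equivariantly. Then $\psi:\mathcal T\to Y$ is a simplicial map.

Let $\operatorname{St}(u)$ be the closed star of a vertex
$u\in\mathcal T$ in the barycentric subdivision of $\mathcal T$. These
sets tile $\R^n$, and several of them have a common point only if the
corresponding vertices span a simplex of $\mathcal T$. Put
\[
T=\bigcup_{\psi(u)=0}\operatorname{St}(u).
\]
The union contains exactly one star from each of the finitely many
orbits, and $T+\lambda$ is the union of the stars with
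$\psi(u)=\lambda$. So $T$ is a compact polyhedron whose translates by
$\Lambda$ tile $\R^n$. If $T+\lambda_1,\dots,T+\lambda_k$ have a common
point, then $\{\lambda_1,\dots,\lambda_k\}$ is a simplex of $Y$.

\medskip
It remains to bound the number $N_k$ of $k$-element simplices $\tau$ of
$Y$ which contain $0$. Let $E$ be a linear subspace of dimension $k-1$
containing such a simplex. By Jung's theorem there is a point $c\in E$
within distance $a\sqrt{1-1/k}$ of every point of $\tau$. If $y\in E$
and $z\in E^\perp$ satisfy $|y|\le a/n$ and $|z|\le a/\sqrt k$, then
$c+y+z$ is within distance $a+a/n=\rho$ of every point of $\tau$. For
fixed $k$ and large $n$ we have $\omega_{n-k+1}\ge\omega_n$, and
therefore
\[
\vol\bigcap_{\lambda\in\tau}B(\lambda,\rho)\ge
\omega_{k-1}\Bigl(\frac an\Bigr)^{k-1}
\omega_{n-k+1}\Bigl(\frac a{\sqrt k}\Bigr)^{n-k+1}
\ge\frac{\omega_{k-1}}{e\,n^{k-1}}\;k^{-n/2}\,V(\rho).
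\]
On the other hand, the sum of these volumes over all $\tau$ is at most
\[
\int_{B(0,\rho)}|\Lambda\cap B(x,\rho)|^{k-1}\,dx
\le V(\rho)\bigl(\tfrac32V(\rho)\bigr)^{k-1}.
\]
Hence
\[
d_k(\X)\le N_k\le\frac e{\omega_{k-1}}\;k^{n/2}
\bigl(\tfrac32\,nV(\rho)\bigr)^{k-1},
\]
and (\ref{eq:rho}) completes the proof. \hfill$\square$

\begin{remark}{\em
After a linear change of coordinates $\Lambda=\Z^n$. So
Theorems~\ref{thm:main} and~\ref{thm:tile} show that the smallest set of
the form $(T-T)\cap\Z^n$, with $T$ compact and $T+\Z^n=\R^n$, has
$2^{n/2+O(\sqrt{n\log n})}$ elements.}
\end{remark}

\begin{remark}{\em
Two questions are not settled here. The lower bound applies to connected
sets, but we do not claim that the rate $\sqrt2$ is attained by tiles
which are connected or homeomorphic to a ball. Also,
Theorem~\ref{thm:polytope} says nothing about covers of the cube which
are only $1$-fine.}
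\end{remark}

\begin{thebibliography}{99}

\bibitem{AvKar} S. Avvakumov, R. Karasev, Topological lower bounds on
the sizes of simplicial complexes and simplicial sets, arXiv preprint,
2023.

\bibitem{BarZiv} \DJ. Barali\'c, R. \v{Z}ivaljevi\'c, Colorful versions
of the Lebesgue, KKM, and Hex theorem, {\em J. Combin. Theory Ser. A}
146 (2017), 295--311.

\bibitem{Bjo} A. Bj\"orner, Topological methods, in {\em Handbook of
Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BorJin} L. A. Borisov, R. Jin, Finding integral diagonal pairs
in a two dimensional $\mathcal N$-set, {\em Proc. Amer. Math. Soc.} 139
(2011), 2431--2434.

\bibitem{Gale} D. Gale, The game of Hex and the Brouwer fixed-point
theorem, {\em Amer. Math. Monthly} 86 (1979), 818--827.

\bibitem{Kahle} M. Kahle, Topology of random clique complexes,
{\em Discrete Math.} 309 (2009), 1658--1671.

\bibitem{Kak} S. Kakutani, A generalization of Brouwer's fixed point
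theorem, {\em Duke Math. J.} 8 (1941), 457--459.

\bibitem{Kin} K. Kinneberg, Discrete length-volume inequalities and
lower volume bounds in metric spaces, {\em Math. Z.} 282 (2016),
747--768.

\bibitem{Knothe} H. Knothe, Contributions to the theory of convex
bodies, {\em Michigan Math. J.} 4 (1957), 39--52.

\bibitem{Mesh} R. Meshulam, The clique complex and hypergraph matching,
{\em Combinatorica} 21 (2001), 89--94.

\bibitem{Nat} M. B. Nathanson, An inverse problem in number theory and
geometric group theory, in {\em Additive Number Theory}, Springer, 2010,
249--258.

\bibitem{ORW} O. Ordentlich, O. Regev, B. Weiss, Bounds on the density
of smooth lattice coverings, arXiv:2311.04644.

\bibitem{Rioul} O. Rioul, Yet another proof of the entropy power
inequality, {\em IEEE Trans. Inform. Theory} 63 (2017), 3595--3599.

\end{thebibliography}

\end{document}
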